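\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\title[Curves on distance surfaces]{Curves of low genus on distance surfaces and their application to rational distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all curves of genus $0$ or $1$ on the surface parametrizing points at rational distance from $n\geq 8$ given points of the plane, for every position of these points. We deduce that an irreducible algebraic curve with infinitely many points at rational distance from eight given points is a line or a circle, and that it contains all but at most four of them. This is a uniform version of the theorem of Solymosi and de Zeeuw on the Erd\H{o}s--Ulam problem.

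The result holds for distances in any real number field, and in this generality the number eight is best possible: we exhibit a curve of genus $1$ that gives a counterexample for seven points.
\end{abstract}

\maketitle

\section{Introduction}

A subset of the Euclidean plane is a \emph{rational distance set} if any two of its points are at rational distance. Given a set $P$ of $n$ points in the plane and a field $K\subset\R$, we write
\[
R_K(P)=\{z\in\R^2 : |z-p|\in K\text{ for all }p\in P\}.
\]
A rational distance set that contains $P$ is thus a subset of $R_\Q(P)$.

For small $n$ the set $R_\Q(P)$ can be large: Almering \cite{Almering} showed that it is dense if $P$ is a triangle with rational sides (see also \cite{Berry}). Already for $n=4$ it is poorly understood; see \cite[D19, D20]{Guy}. Ulam asked whether a rational distance set can be dense, and Erd\H{o}s conjectured that infinite rational distance sets are very special. Solymosi and de Zeeuw \cite{SdZ} confirmed this for subsets of algebraic curves. They proved that an irreducible curve containing infinitely many points of a rational distance set is a line or a circle, and that at most four, respectively three, points of the set lie off it.

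Tao \cite{Tao} and Shaffaf \cite{Shaffaf} related Ulam's question to the \emph{distance surface}
\begin{equation}\label{E:surface}
r_k^2=(x-x_k)^2+(y-y_k)^2\qquad(k=1,\dots,n),
\end{equation}
where the $(x_k,y_k)$ are the points of $P$. For $n\geq4$ this surface is of general type, so the Bombieri--Lang conjecture predicts that all but finitely many of its rational points lie on curves of genus $0$ or $1$. Ascher, Braune and Turchet \cite{ABT} later derived uniform bounds for rational distance sets from the same conjecture.

To turn this prediction into a description of $R_K(P)$, one has to know the curves of genus $0$ or $1$. They are finite in number: for $n\geq9$ this follows from work of Bogomolov \cite{Bogomolov} (see Remark~\ref{R:chern}), and the recent preprint \cite{Entire} treats all surfaces of general type. These results do not identify the curves. The arguments about curves in \cite{SdZ}, and in the work of Greenfeld, Iliopoulou and Peluse \cite{GIP} on integer distances, fix the curve first and then choose auxiliary points in good position with respect to it. They leave open the possibility that, for a given $P$, some curve of large degree is in bad position with respect to all the points of $P$ at once.

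\subsection{Contributions to the study of rational distances}
We show that this does not happen when $n\geq8$, and that it does happen when $n=7$. The first statement gives the complete list of curves of genus $0$ or $1$ on \eqref{E:surface}, together with a linear bound for the degree of every other curve in terms of its genus. No general position hypothesis is needed, and the points of $P$ need not be at rational distance from each other.

\subsection{Set-up}\label{ss:setup}
We identify $\R^2$ with $\C$, write $P=\{z_1,\dots,z_n\}$ with $n\geq2$, and put $z_0=\infty$. The coordinates $u=x+iy$ and $v=x-iy$ embed the complexified plane in $Q=\PP^1\times\PP^1$. The real points of $Q$ are the points $(z,\bar z)$. Put
\[
f_k=(u-z_k)(v-\bar z_k)\qquad(k=1,\dots,n).
\]
Let $\pi\colon X_P\to Q$ be the normalization of $Q$ in $\C(u,v,\sqrt{f_1},\dots,\sqrt{f_n})$; it is a projective model of \eqref{E:surface}. For an irreducible curve $C\subset X_P$ we write $g(C)$ for the geometric genus and $\deg C=C\cdot\pi^*\OO_Q(1,1)$.

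We regard a line as a circle through $\infty$, and we identify a circle with its Zariski closure in $Q$. Let $\sigma$ be the reflection of the Riemann sphere in a circle $\Gamma$. We call $\Gamma$ \emph{special for $P$} if those points among $z_0,\dots,z_n$ that do not lie on $\Gamma$ are contained in at most two orbits of $\sigma$. Explicitly:
\begin{itemize}
\item a line is special if it contains all points of $P$, except for some that belong to two pairs of mirror images;
\item an ordinary circle is special if it contains all points of $P$, except possibly its centre and some that belong to one pair of inverse points.
\end{itemize}
A special line contains at least $n-4$ points of $P$, and a special ordinary circle at least $n-3$. Special lines go back to the work of Huff \cite{Huff}.

\subsection{Curves on distance surfaces}

\begin{theorem}\label{T:geometry}
Let $P$ be a set of $n\geq8$ points in the plane, and let $C\subset X_P$ be an irreducible curve. If $\pi(C)$ is a special circle, then $g(C)\leq1$. Otherwise
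\[
\deg C\leq16\,(g(C)-1),
\]
and in particular $g(C)\geq2$.
\end{theorem}

The proof plays two inequalities against each other. If $C$ has small genus, then the Riemann--Hurwitz formula forces $\pi(C)$ to have many branches through the points below the singularities of $X_P$, while the adjunction formula limits the number of such branches. A count of this kind is familiar from the study of meromorphic functions that share pairs of values \cite{CG}. The closest earlier classification is that of Vojta \cite{Vojta}, who used a symmetric differential to find the curves of genus at most $1$ on B\"uchi's surfaces. Those surfaces are quotients of distance surfaces of collinear points.

\subsection{Rational distances}
Together with Faltings's theorem, and with Vojta's argument when $P$ is collinear, Theorem~\ref{T:geometry} gives the following unconditional statement.

\begin{theorem}\label{T:arithmetic}
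Let $P$ be a set of $n\geq8$ points in the plane, and let $K\subset\R$ be a finitely generated field. An irreducible algebraic curve that contains infinitely many points of $R_K(P)$ is a special line or circle. Conversely, each special line or circle contains infinitely many points of $R_{K'}(P)$ for some finitely generated field $K'\subset\R$.
\end{theorem}

Taking for $P$ the finite subsets of a rational distance set, we recover both results of \cite{SdZ} quoted above. Recall that the Bombieri--Lang conjecture asserts that the rational points of a positive-dimensional variety of general type over a finitely generated field of characteristic $0$ are not Zariski dense.

\begin{corollary}\label{C:lang}
Assume the Bombieri--Lang conjecture for surfaces, and let $P$ and $K$ be as in Theorem~\ref{T:arithmetic}. Then only finitely many points of $R_K(P)$ lie outside the special lines and circles. In particular, $R_K(P)$ is finite if no $n-4$ points of $P$ are collinear and no $n-3$ are concyclic.
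\end{corollary}

\subsection{Seven points}
For $n=7$ the two inequalities just balance. They still exclude rational curves, but a curve of genus $1$ appears.

\begin{theorem}\label{T:seven}
\leavevmode
\begin{enumerate}
\item[(a)] If $n=7$, then every curve of genus $0$ on $X_P$ lies over a special circle.
\item[(b)] Let $w_0,\dots,w_7$ be the roots of $w^8+2\sqrt3\,w^4-1$, and let
\[
P=\{(w_k-w_0)^{-1}:1\leq k\leq7\}.
\]
Let $\Gamma$ be the image under $w\mapsto(w-w_0)^{-1}$ of the curve
\[
w^4+\bar w^4=\sqrt3\,(|w|^8-1)-4\sqrt2\,|w|^2(|w|^4-1).
\]
Then $\Gamma$ is irreducible of genus $1$, and the curves on $X_P$ above it have genus $1$. There is a number field $K\subset\R$ such that $\Gamma$ contains infinitely many points of $R_K(P)$.
\end{enumerate}
\end{theorem}

Thus $8$ cannot be replaced by $7$ in Theorems~\ref{T:geometry} and~\ref{T:arithmetic}. Part (a) applies, for instance, to the integral heptagons of Kreisel and Kurz \cite{KK}, which have no three vertices on a line and no four on a circle. For these heptagons $X_P$ contains no rational curve.

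\begin{remark}
The example in (b) needs a field larger than $\Q$, and we do not know whether fewer than eight points suffice in Theorem~\ref{T:arithmetic} when $K=\Q$. Our unconditional results concern points on curves, so they do not decide Ulam's question itself.
\end{remark}

\section{Distance surfaces}\label{S:surfaces}

We keep the notation of \S\ref{ss:setup} and put $p_k=(z_k,\bar z_k)\in Q$ for $0\leq k\leq n$. By a \emph{ruling} we mean a fibre of $u$ or of $v$. No ruling contains two of the points $p_k$.

\begin{lemma}\label{L:generaltype}
The surface $X_P$ has $2^{n-1}$ singularities of type $A_1$ above each $p_k$, and is nonsingular elsewhere. It is of general type for $n\geq4$.
\end{lemma}

\begin{proof}
The $f_k$ are independent modulo squares, so $\pi$ is Galois of degree $2^n$. It is branched, with index $2$, along the $2(n+1)$ rulings through $p_0,\dots,p_n$. Let $s,t$ be local equations of two of these rulings at a point where they meet. If this point is one of the $p_k$, then $X_P$ is locally obtained by adjoining $\sqrt{st}$. Otherwise it is obtained by adjoining $\sqrt s$ and $\sqrt t$. This gives the singularities. They are canonical, and the ramification formula gives $2K_{X_P}\sim\pi^*\OO_Q(n-3,n-3)$, which is ample for $n\geq4$.
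\end{proof}

\begin{remark}\label{R:chern}
From the same description one finds that the minimal resolution of $X_P$ has
\[
c_1^2=2^{n-1}(n-3)^2,\qquad c_2=2^{n-2}\big((n-3)^2+3(n+1)\big).
\]
Bogomolov's condition $c_1^2>c_2$ therefore holds exactly for $n\geq9$.
\end{remark}

We first dispose of the curves that lie over rulings.

\begin{lemma}\label{L:rulings}
Let $C\subset X_P$ be an irreducible curve such that $\pi(C)$ is a ruling. Then $4g(C)-4\geq(n-4)\deg C$.
\end{lemma}

\begin{proof}
By symmetry we may assume that the ruling is $u=c$. Choose a set $J\subset\{0,\dots,n\}$ of $n$ indices with $z_k\neq c$ for $k\in J$, and put $f_0=1$. For distinct $j,k\in J$, the restriction of $f_j/f_k$ to the ruling has divisor $(\bar z_j)-(\bar z_k)$, and it becomes a square on $C$. The function $v$ on the normalization of $C$ has degree $\deg C$, and we see that it has even ramification index at every point above the $n$ values $\bar z_k$, $k\in J$. The Riemann--Hurwitz formula gives $2g(C)-2\geq(\frac n2-2)\deg C$.
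\end{proof}

\section{Local parities and genus bounds}\label{S:parities}

Throughout this section $\Gamma\subset Q$ is an irreducible curve that is not a ruling. We write $\Gamma'$ for its normalization, $g$ for the genus of $\Gamma'$, and $a,b\geq1$ for the degrees of $u,v$ on $\Gamma'$. We put $d=\max(a,b)$.

For $q\in\Gamma'$ and $0\leq k\leq n$, let $\alpha_k(q)$ and $\beta_k(q)$ be the multiplicities of $q$ in the divisors $u^*(z_k)$ and $v^*(\bar z_k)$. We call $q$ an \emph{odd point} if $\alpha_k(q)+\beta_k(q)$ is odd for some $k$. Let $B$ be the number of odd points, and define
\[
e(\Gamma)=4g-4+B.
\]

\begin{lemma}\label{L:genus}
Let $C\subset X_P$ be an irreducible curve that maps onto $\Gamma$ with degree $\delta$. Then
\[
4g(C)-4=\delta\,e(\Gamma),\qquad \deg C=\delta(a+b).
\]
\end{lemma}

\begin{proof}
The function field of $C$ is $\C(\Gamma)(\sqrt{f_1},\dots,\sqrt{f_n})$. This is a Galois extension of $\C(\Gamma)$. It is ramified, with index $2$, exactly at the points where some $f_k$ has odd order. We have
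\[
\ord_qf_k=\big(\alpha_k(q)+\beta_k(q)\big)-\big(\alpha_0(q)+\beta_0(q)\big).
\]
At most two of the $n+1\geq3$ numbers $\alpha_k(q)+\beta_k(q)$ are nonzero, so they have the same parity only if all of them are even. The branch points are therefore the odd points, and $2g(C)-2=\delta(2g-2+B/2)$. The second formula is the projection formula.
\end{proof}

We say that $q\in\Gamma'$ is \emph{shared at $p_k$} if $\alpha_k(q)$ and $\beta_k(q)$ are both odd. Such a point is a branch of $\Gamma$ through $p_k$. Let $m_k$ be the number of points shared at $p_k$, and put $M=m_0+\dots+m_n$.

\begin{lemma}\label{L:two}
We have
\begin{gather}
e(\Gamma)\geq(n-3)d-M,\label{E:hurwitz}\\
\frac{M^2}{n+1}-M\leq\sum_{k=0}^nm_k(m_k-1)\leq2(d-1)^2.\label{E:adjunction}
\end{gather}
\end{lemma}

\begin{proof}
We may assume that $d=a$. An integer $\alpha\geq1$ satisfies $\alpha-1\geq\alpha/2$ if it is even, and $\alpha-1\geq(\alpha-1)/2$ if it is odd. A point $q$ with $\alpha_k(q)$ odd is either shared at $p_k$ or an odd point. Since the fibres $u^*(z_k)$ are disjoint, they contain at most $M+B$ points of odd multiplicity in total. The Riemann--Hurwitz formula for $u$ now gives
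\[
2g-2+2a\geq\tfrac12\big((n+1)a-M-B\big),
\]
which is \eqref{E:hurwitz}.

The arithmetic genus of $\Gamma$ is $(a-1)(b-1)\leq(d-1)^2$. The multiplicity of $\Gamma$ at $p_k$ is at least $m_k$, so this point lowers the genus by at least $m_k(m_k-1)/2$. This proves the second inequality in \eqref{E:adjunction}. The first is the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{P:bounds}
Suppose that $d\geq2$.
\begin{enumerate}
\item[(a)] If $d=2$, then $e(\Gamma)\geq n-6$.
\item[(b)] If $n=7$, then $e(\Gamma)\geq0$.
\item[(c)] If $n\geq8$, then $e(\Gamma)\geq d/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Again we assume that $d=a$.

(a) By \eqref{E:adjunction} we have $m_k\leq2$ for all $k$, with equality for at most one $k$. Hence $m_k=1$ for at least $M-2$ indices. For such an index, the fibre $u^*(z_k)$ consists of two simple points. Only one of them is shared, so the other is an odd point. It follows that $B\geq M-2$, and so $e(\Gamma)\geq M-6$. Adding \eqref{E:hurwitz} gives $2e(\Gamma)\geq2n-12$.

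(b) Suppose that $e(\Gamma)\leq-1$. Then $M\geq4d+1$ by \eqref{E:hurwitz}. The function $x^2/8-x$ is increasing for $x\geq4$, so \eqref{E:adjunction} gives
\[
2d^2-3d-\tfrac78\leq2d^2-4d+2.
\]
This forces $d=2$, which contradicts (a).

(c) Removing points from $P$ does not increase $B$, so we may assume that $n=8$. Then \eqref{E:hurwitz} reads $e(\Gamma)\geq5d-M$. The case $d=2$ follows from (a). If $d=3$, we sum the inequalities $m_k\leq1+m_k(m_k-1)/2$, which hold for all integers, and obtain $M\leq9+4$. Thus $e(\Gamma)\geq2$.

Finally, let $d\geq4$. If $M>9d/2$, then
\[
\frac{M^2}{9}-M>\frac{9d^2}{4}-\frac{9d}{2}=2(d-1)^2+\frac{(d-4)(d+2)}{4}\geq2(d-1)^2,
\]
contrary to \eqref{E:adjunction}. Hence $M\leq9d/2$ and $e(\Gamma)\geq d/2$.
\end{proof}

\section{Determining the locus of special curves}\label{S:locus}

It remains to consider curves of bidegree $(1,1)$.

\begin{lemma}\label{L:circles}
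Let $n\geq6$, and let $\Gamma\subset Q$ be an irreducible curve of bidegree $(1,1)$. Then $e(\Gamma)\leq0$ if and only if $\Gamma$ is a special circle.
\end{lemma}

\begin{proof}
The curve $\Gamma$ is the graph of a M\"obius transformation, and $e(\Gamma)=B-4$. Let $q_k$ and $q_k'$ be the points of $\Gamma$ with $u(q_k)=z_k$ and $v(q_k')=\bar z_k$. They coincide exactly when $p_k\in\Gamma$. The odd points are therefore the points $q_k$ and $q_k'$ with $p_k\notin\Gamma$.

Suppose that $\Gamma$ is a circle, with reflection $\sigma$. Then $\Gamma$ is given by $v=\overline{\sigma(u)}$, so that $u(q_k')=\sigma(z_k)$. Thus $B$ is twice the number of $\sigma$-orbits that contain some $z_k$ off the circle. Hence $B\leq4$ if and only if the circle is special.

Now let $\Gamma$ be arbitrary with $B\leq4$. The points $q_k$ are distinct, so $\Gamma$ contains at least $n-3\geq3$ of the real points $p_k$. A M\"obius transformation is determined by three of its values, so $\Gamma$ is the circle through three of these points.
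\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:geometry}]
Put $\Gamma=\pi(C)$. If $\Gamma$ is a ruling, we apply Lemma~\ref{L:rulings}. If $\Gamma$ is a special circle, then $g(C)\leq1$ by Lemmas~\ref{L:genus} and~\ref{L:circles}. In every other case $e(\Gamma)\geq d/2$: for $d=1$ this follows from Lemma~\ref{L:circles}, since $e(\Gamma)$ is an integer, and for $d\geq2$ it is Proposition~\ref{P:bounds}(c). Lemma~\ref{L:genus} now gives
\[
4g(C)-4\geq\frac{\delta d}{2}\geq\frac{\delta(a+b)}{4}=\frac{\deg C}{4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:seven}(a)]
Let $C\subset X_P$ have genus $0$. By Lemma~\ref{L:rulings} its image $\Gamma$ is not a ruling, and by Lemma~\ref{L:genus} we have $e(\Gamma)<0$. Proposition~\ref{P:bounds}(b) shows that $d=1$, and Lemma~\ref{L:circles} shows that $\Gamma$ is a special circle.
\end{proof}

\section{Applications to rational distances}\label{S:arithmetic}

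In this section, fields of definition refer to the coordinates $x,y,r_1,\dots,r_n$ of \eqref{E:surface}. Where $f_1\cdots f_n\neq0$, the surface \eqref{E:surface} is \'etale over the plane and agrees with $X_P$. We use Faltings's theorem in the following form \cite{Faltings}: a geometrically irreducible curve of geometric genus at least $2$ over a finitely generated field of characteristic $0$ has only finitely many points over that field.

\begin{lemma}\label{L:converse}
Let $\Gamma\subset Q$ be an irreducible curve with infinitely many real points and with $e(\Gamma)\leq0$. Then $\Gamma$ contains infinitely many points of $R_K(P)$ for some finitely generated field $K\subset\R$. If $\Gamma$ and the points of $P$ are defined over $\overline{\Q}$, we can take $K$ to be a number field.
\end{lemma}

\begin{proof}
The real locus of $\Gamma$ contains an arc. On this arc one of $x,y$ is nonconstant, and it takes rational values at infinitely many points. Lift these points to \eqref{E:surface} by taking the distances as the $r_k$. Infinitely many of the lifts lie on one irreducible curve $C$ above $\Gamma$. Then $C$ is defined over $\R$, has nonsingular real points, and has genus at most $1$ by Lemma~\ref{L:genus}.

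It suffices to find $K\subset\R$ with $C(K)$ infinite, since the image of a point of $C(K)$ is at distance $|r_k|\in K$ from $z_k$. If $g(C)=0$, we take a field of definition for $C$ and for one of its nonsingular real points. If $g(C)=1$, we choose such a point as the origin, and also adjoin the coordinates of a real point of infinite order. There is one, because $C(\R)$ is uncountable.

If $\Gamma$ and $P$ are defined over $\overline\Q$, then so is $C$, and the lifts chosen above are real algebraic points of bounded degree. We use one of them as the nonsingular point. In genus $1$, Northcott's theorem shows that only finitely many of the others are torsion, so the point of infinite order can be chosen among them as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:arithmetic}]
The converse follows from Lemmas~\ref{L:circles} and~\ref{L:converse}. For the first assertion, let $\Gamma\subset Q$ be an irreducible curve that contains infinitely many points of $R_K(P)$. It is not a ruling, because a ruling has only one real point. If $P$ is collinear, we apply a rigid motion and assume that $P$ lies on the $x$-axis. Let $L$ be the field generated over $K$ by the coordinates $x_k,y_k$. For $(x,y)\in R_K(P)$ we have
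\begin{equation}\label{E:linear}
2(x_k-x_1)x+2(y_k-y_1)y=r_1^2-r_k^2+|z_k|^2-|z_1|^2\in L.
\end{equation}

Suppose first that $P$ is not collinear. Then \eqref{E:linear} shows that $x,y\in L$. Hence some irreducible curve $C\subset X_P$ above $\Gamma$ contains infinitely many points with coordinates in $L$. After enlarging $L$ so that $C$ is defined over it, we conclude from Faltings's theorem that $g(C)\leq1$. By Theorem~\ref{T:geometry}, the curve $\Gamma$ is a special circle.

Suppose now that $P$ lies on the $x$-axis. Then \eqref{E:linear} shows that $x\in L$, and \eqref{E:surface} shows that $\rho=x^2+y^2\in L$. We obtain infinitely many $L$-points of the surface
\begin{equation}\label{E:buchi}
r_k^2=\rho-2x_kx+x_k^2\qquad(k=1,\dots,n)
\end{equation}
above the image of $\Gamma$ in the $(x,\rho)$-plane. As before, some irreducible curve above that image has genus at most $1$. By Proposition~\ref{P:collinear} in the Appendix, $\Gamma$ is the $x$-axis, which is special.
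\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:lang}]
We have just seen that the points of $R_K(P)$ give $L$-points on \eqref{E:surface} if $P$ is not collinear, and on \eqref{E:buchi} if it is. The first surface is of general type by Lemma~\ref{L:generaltype}. The second has a nonsingular projective model that is branched with index $2$ along $n+1$ lines in general position in $\PP^2$. Twice its canonical class is the pullback of $\OO(n-5)$, so it is of general type as well. The conjecture therefore places $R_K(P)$ on finitely many irreducible curves, and we apply Theorem~\ref{T:arithmetic} to each of them.
\end{proof}

\section{An exceptional configuration of seven points}\label{S:example}

Put $r=(\sqrt6+\sqrt2)/2$, so that $r^{\pm2}=2\pm\sqrt3$ and $r-r^{-1}=\sqrt2$. Then
\[
w^8+2\sqrt3\,w^4-1=(w^4-r^{-2})(w^4+r^2).
\]
The eight roots form a square antiprism on the Riemann sphere. Writing $t=uv$, we define
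\[
G(t)=\sqrt3\,(t^4-1)-4\sqrt2\,t(t^2-1),\qquad F(u,v)=u^4+v^4-G(uv).
\]
Let $\Gamma_0\subset Q$ be the curve $F=0$, of bidegree $(4,4)$. From
\[
(t^2\pm\sqrt2\,t-1)^2=t^4+1\pm2\sqrt2\,t(t^2-1)
\]
we obtain the identities
\begin{align}
F&=2(t-r^{-1})^2(t+r)^2-r^2(u^4-r^{-2})(v^4-r^{-2}),\label{E:first}\\
F&=-2(t-r)^2(t+r^{-1})^2+r^{-2}(u^4+r^2)(v^4+r^2).\label{E:second}
\end{align}

\begin{lemma}\label{L:irreducible}
The curve $\Gamma_0$ is irreducible, has genus at most $1$, and has infinitely many real points.
\end{lemma}

\begin{proof}
Neither of the polynomials $G\pm2t^2$ is a square. Indeed, if one of them were equal to $\sqrt3\,(t^2+ct+c')^2$, then the coefficients of $t^3$ and $t$ would give $c'=-1$, whereas the constant term would give $c'^2=-1$. The two polynomials are coprime, since $G(0)\neq0$, so their product $G^2-4t^4$ is not a square either. Hence a root $U$ of $U^2-GU+t^4$ generates a quadratic extension $E$ of $\C(t)$.

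If $U=s^2$ with $s\in E$, then $s$ has norm $\pm t^2$, and the square of its trace is $G\pm2t^2$. This is impossible, so $U$ is not a square in $E$. By Kummer theory, $u^4-U$ is irreducible over $E$. It follows that the monic polynomial
\[
u^4F(u,t/u)=u^8-G(t)u^4+t^4
\]
is irreducible over $\C(t)$. Since $u$ does not divide $F$, the polynomial $F$ is irreducible.

If $w^4=r^{-2}$, then $w\bar w=r^{-1}$, and \eqref{E:first} shows that $\Gamma_0$ is singular at $(w,\bar w)$. If $w^4=-r^2$, then $w\bar w=r$, and \eqref{E:second} gives the same conclusion. So $\Gamma_0$ has arithmetic genus $9$ and at least eight singular points, and its genus is at most $1$.

Finally, $F(0,0)=\sqrt3$ and $F(z,\bar z)\to-\infty$ as $|z|\to\infty$, so every ray from the origin meets $\Gamma_0$.
\end{proof}

\begin{lemma}\label{L:even}
Let $w$ be one of $w_0,\dots,w_7$. At every point of the normalization of $\Gamma_0$, the multiplicities of $u^*(w)$ and $v^*(\bar w)$ have even sum.
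\end{lemma}

\begin{proof}
Suppose that $w^4=r^{-2}$. By \eqref{E:first},
\[
F(w,v)=2w^4(v-\bar w)^2(v+r/w)^2.
\]
Thus the ruling $u=w$ meets $\Gamma_0$ only at $(w,\bar w)$ and $(w,-r/w)$, with multiplicity $2$ at each. At the second point we have $v^4=r^6\neq u^4$. Since
\[
u\,\partial_uF-v\,\partial_vF=4(u^4-v^4),
\]
this point is nonsingular, and the pair of multiplicities there is $(2,0)$. As $F$ is symmetric, the same argument shows that the ruling $v=\bar w$ meets $\Gamma_0$ with multiplicity $2$ at $(w,\bar w)$, and at one further point, where the pair is $(0,2)$.

At $(w,\bar w)$ both rulings have intersection multiplicity $2$ with $\Gamma_0$. So there is either one branch, with pair $(2,2)$, or there are two, each with pair $(1,1)$. All these sums are even.

If $w^4=-r^2$, we use \eqref{E:second} instead. The second point on $u=w$ is then $(w,-1/(rw))$, where $v^4=-r^{-6}\neq u^4$, and the rest of the argument is unchanged.
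\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:seven}(b)]
The automorphism
\[
(u,v)\mapsto\big((u-w_0)^{-1},(v-\bar w_0)^{-1}\big)
\]
of $Q$ preserves the real points and both families of rulings. It takes $\Gamma_0$ to $\Gamma$ and $(w_k,\bar w_k)$ to $p_k$ for $0\leq k\leq7$. By Lemma~\ref{L:even} the curve $\Gamma$ has no odd points, so $e(\Gamma)=4g-4\leq0$ by Lemma~\ref{L:irreducible}. Proposition~\ref{P:bounds}(b) gives the opposite inequality. Hence $g=1$ and $e(\Gamma)=0$, and the curves above $\Gamma$ have genus $1$ by Lemma~\ref{L:genus}. Both $P$ and $\Gamma$ are defined over $\overline\Q$, so Lemma~\ref{L:converse} provides the number field $K$.
\end{proof}

\appendix

\section{Collinear points}

We include the argument needed in \S\ref{S:arithmetic} for the surface \eqref{E:buchi}. The symmetric differential below, and the case of equally spaced points $x_k$, are due to Vojta \cite{Vojta}.

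\begin{proposition}\label{P:collinear}
Let $x_1,\dots,x_n$ be distinct real numbers, with $n\geq8$. Let $\Gamma\subset Q$ be an irreducible curve that is neither a ruling nor the $x$-axis $u=v$, and let $D\subset\PP^2$ be the closure of its image under $(u,v)\mapsto(x,\rho)=(\frac{u+v}{2},uv)$. Then every irreducible curve on \eqref{E:buchi} above $D$ has genus at least $2$.
\end{proposition}

\begin{proof}
Use homogeneous coordinates $(T_0:T_1:T_2)=(1:x:\rho)$, and put $\ell_0=T_0$ and $\ell_k=T_2-2x_kT_1+x_k^2T_0$. No three of the $n+1$ lines $\ell_k=0$ are concurrent. None of them equals $D$, because $\Gamma$ is not a ruling. Consider
\[
\eta=(T_0\,dT_2-T_2\,dT_0)^2-4(T_0\,dT_1-T_1\,dT_0)(T_1\,dT_2-T_2\,dT_1),
\]
a global section of $S^2\Omega^1_{\PP^2}(4)$. On the chart $T_0=1$ we have
\[
\eta=d\rho^2-4x\,dx\,d\rho+4\rho\,dx^2=-(u-v)^2\,du\,dv.
\]
These formulas show that $\eta$ pulls back to zero on each line $\ell_k=0$, and that it does not pull back to zero on the normalization $D'$ of $D$. Let $h$ be the genus of $D'$. Then the pullback has $4h-4+4\deg D$ zeros.

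For $q\in D'$, let $\mu(q)$ be the sum of the orders of $\ell_0,\dots,\ell_n$ at $q$. Put $\epsilon(q)=1$ if one of these orders is odd, and $\epsilon(q)=0$ otherwise. We claim that
\begin{equation}\label{E:local}
\ord_q\eta\geq\tfrac12\mu(q)-\epsilon(q).
\end{equation}
This is clear if $\mu(q)=0$. Otherwise write $\eta=c_1\,ds^2+c_2\,ds\,dt+c_3\,dt^2$ in local coordinates $s,t$ at the image of $q$. If only one of the lines passes through this point, we take it to be $s=0$. Then $s$ divides $c_3$, and $\ord_q\eta\geq\mu(q)-1$. If two of them do, we take them to be $s=0$ and $t=0$. Then $t$ divides $c_1$ as well, and $\ord_q\eta\geq\mu(q)-2$. When $\epsilon(q)=0$, we have $\mu(q)\geq2$ in the first case and $\mu(q)\geq4$ in the second. When $\epsilon(q)=1$, we still have $\mu(q)\geq1$ and $\mu(q)\geq2$, respectively. In each case \eqref{E:local} follows.

Summing \eqref{E:local} over $q$ gives
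\[
4h-4+\sum_q\epsilon(q)\geq\Big(\frac{n+1}{2}-4\Big)\deg D>0.
\]
An irreducible curve $C$ on \eqref{E:buchi} above $D$ has function field $\C(D)(\sqrt{\ell_1/\ell_0},\dots,\sqrt{\ell_n/\ell_0})$. As in Lemma~\ref{L:genus}, this extension is ramified with index $2$ exactly at the points with $\epsilon(q)=1$. Hence $4g(C)-4$ is a positive multiple of the left hand side above, and $g(C)\geq2$.
\end{proof}

\end{document}
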